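\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sign}{\operatorname{sign}}
\begin{document}

\title{Self-similarity for V-shaped field potentials - general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General self-similar initial data are considered in three models with V-shaped potentials. For the complex field in 1+1 dimensions with $U(X)=|X|$ we give the complete, eight-parameter list of self-similar solutions. Each of them is the only weak solution with its initial data, and it is the scaling limit of all its localized perturbations. The last two properties hold also in the $\Theta$-Gordon model. For the real field in 2+1 dimensions with $U(\Phi)=|\Phi|$ we prove existence for arbitrary dependence of the data on the azimuthal angle, and uniqueness when the zeros outside the light-cone are simple. We list all axially symmetric solutions, derive a sharp criterion for pinning, and find exact solutions in which the membrane is pinned over an expanding ellipse. A conjecture on oscillating solutions in 3+1 dimensions is proved as well.
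\end{abstract}

\noindent PACS: 05.45.-a, 03.50.Kk, 11.10.Lm

\section{Introduction}

When a field potential is smooth near its minimum, weak fields approximately obey a linear equation. A V-shaped potential has no such regime, because the force keeps a finite strength arbitrarily close to the vacuum. Models of this type were developed by Arod\'z, Klimas and Tyranowski \cite{1,2}, who noticed their scaling symmetry. For the real field in 1+1 dimensions with $U=|\phi|$, the signum-Gordon model, they found self-similar solutions for all self-similar data which vanish on a half-line. Two-sided data and stability were left open \cite{3}.

In \cite{4} the same authors gave examples of self-similar solutions in three further models: a string attracted to a line, a membrane attracted to a plane, and a planar string at the depinning transition. They judged a complete list for the first two models to be probably unattainable, owing to an inverse cube term in the first case and to the azimuthal angle in the second. Spherically symmetric solutions in 3+1 dimensions were later described in \cite{5}, one of the three families only as a conjecture. Other exact solutions, such as oscillons, Q-balls and shock waves \cite{6}, are not scale invariant. We know of no earlier classification for the string, and of no study of angle-dependent self-similar membranes. Nor does it seem to have been shown that the initial data determine the solutions found so far. The standard uniqueness theorems do not apply to a discontinuous force.

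Here we start from general self-similar data. Section 2 gives, in any dimension, existence of a self-similar solution and uniqueness inside the light-cone. The problem of the string is then solved completely (Section 3): it reduces to motion of a particle in a central field, and the solutions of \cite{4} are the circular orbits. Section 4 treats the membrane without assuming axial symmetry, and Section 5 the $\Theta$-Gordon model. In Section 6 we settle the conjecture of \cite{5} and say what remains open. The main statements are printed in italics.

\section{Weak solutions and the light-cone}

All three evolution equations can be written as
\be\label{eq}
\Box X=-n,\qquad n\in K,\qquad n\cdot X=U(X),
\ee
where $\Box=\p_t^2-\triangle$, $t\geq0$, $\vec x\in\mathbb R^d$, and the dot is the Euclidean product of field values. The set $K$ is the closed unit disc for the complex field, $[-1,1]$ for the membrane, and $[0,1]$ for the $\Theta$-Gordon model. In each case $U(X)=\max_{m\in K}m\cdot X$.

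For $X\neq0$ conditions (\ref{eq}) give $n=U'(X)$. For $X=0$ the convention of \cite{4} is $n=0$, whereas we admit any $n\in K$. This makes our uniqueness statements stronger, and we shall check that the self-similar solutions of the three models do obey that convention.

By a solution we mean a weak solution of locally finite energy: $(X,\p_tX)$ is continuous in $t$ with values in $H^1_{loc}\times L^2_{loc}$. Standard facts about the linear wave equation \cite{7} are used freely. Almost everywhere
\be\label{chain}
\p\, U(X)=n\cdot\p X ,
\ee
because for a fixed point $p$ the function $U(X)-n(p)\cdot X$ has a minimum at $p$. Therefore the energy is locally conserved, and data which vanish in a ball give $X=0$ in its domain of dependence.

Equation (\ref{eq}) is invariant under the transformations
\be\label{scal}
X_\lambda(\vec x,t)=\lambda^2X(\vec x/\lambda,t/\lambda),\qquad\lambda>0,
\ee
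and $X$ is self-similar if $X_\lambda=X$. In that case $n$ is constant along the rays from the origin.

Let us fix self-similar data, and let $\mathcal K$ be the set of measurable $K$-valued functions which are constant along these rays. It is convex, and compact and metrizable in the weak-$*$ topology of $L^\infty$. For $n\in\mathcal K$ the linear equation $\Box X=-n$ has one solution $X[n]$ with our data, and it is self-similar. Put
\[
T(n)=\{m\in\mathcal K:\ m\cdot X[n]=U(X[n])\ \mbox{a.e.}\}.
\]
This set is convex. It contains the function equal to $U'(X[n])$ where $X[n]\neq0$ and to $0$ elsewhere. If $n_j\to n$ weak-$*$, the local energy estimate and Rellich's theorem give $X[n_j]\to X[n]$ in $L^2_{loc}$, locally uniformly in $t$. Hence the relation $m_j\cdot X[n_j]=U(X[n_j])$ survives a weak-$*$ limit $m_j\to m$, that is, $T$ has a closed graph. By the Kakutani--Fan--Glicksberg theorem \cite{8}, a map with closed graph from a compact convex subset of a locally convex space to its nonempty convex subsets has a fixed point, $n\in T(n)$. Thus \emph{Eq.~(\ref{eq}) has a self-similar solution for all self-similar data of locally finite energy.}

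The light-cone $r=t$, where $r=|\vec x|$, imposes only one matching condition. Namely, if $\Psi\in H^1_{loc}$ obeys $\Box\Psi=g$ for $r\neq t$, with bounded $g$, then it does so for all $t>0$. To see this, multiply a test function $\phi$ by $1-\zeta((t-r)/\delta)$, where $\zeta$ is smooth, compactly supported, and equal to 1 near 0. The only term of the weak equation which needs attention as $\delta\to0$ is $\delta^{-1}\int\phi\,\zeta'\,(\p_t+\p_r)\Psi$. Since $\p_t+\p_r$ annihilates $t-r$, integration by parts turns it into $\int\zeta'(\sigma)F(\delta\sigma)d\sigma$, where $F(a)$ is an integral of $\Psi$ with a smooth weight over the cone $t-r=a$. The function $F$ is continuous and $\int\zeta'=0$, so the limit vanishes.

Now let $X_*$ be a self-similar solution, and $X$ any solution equal to $X_*$ on the light-cone. We compare them by combining the dilation identity for the wave equation \cite{9} with a relative potential energy in the spirit of \cite{10}. By the previous paragraph we may replace $X$ by $X_*$ for $r>t$. Then $u=X-X_*$ vanishes for $r\geq t$, and $\Box u=-f$ with $f=n-n_*$, $|f|\leq2$. Put $S=t\p_t+\vec x\cdot\nabla$, $k=(d-1)/2$, and
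\[
I(t)=\int d^dx\,\Big[\frac t2\big(|\p_tu|^2+|\nabla u|^2\big)+\p_tu\cdot(\vec x\cdot\nabla u+ku)\Big].
\]
Integrations by parts, justified by smoothing $u$ in $\vec x$, give
\be\label{Idot}
\dot I=-\int f\cdot(Su+ku),
\ee
\be\label{Ipos}
2tI=\int\Big[|Su+ku|^2+t^2|\nabla u|^2-|\vec x\cdot\nabla u|^2+\frac{d^2-1}{4}|u|^2\Big]\geq\int(t^2-r^2)|\nabla u|^2 .
\ee
Next, introduce the functions
\[
V=U(X)-n_*\cdot X=f\cdot X,\qquad V_*=U(X_*)-n\cdot X_*=-f\cdot X_* .
\]
They are nonnegative, and $V+V_*=f\cdot u$. Because $n_*$ is constant along the rays, formula (\ref{chain}) gives $SV=f\cdot SX$. This is the essential step: the discontinuous force is never differentiated. As $SX_*=2X_*$, we obtain $f\cdot Su=SV+2V_*$. Moreover, $\int SV=\frac{d}{dt}(t\int V)-(d+1)\int V$. Therefore $D=I+t\int V$ obeys
\be\label{mono}
\dot D=\frac{d+3}{2}\int(V-V_*)\leq\frac{d+3}{2t}\,D .
\ee
On the other hand, $\|f\|_2=O(t^{d/2})$. The energy estimate gives $\|\p u\|_2=O(t^{1+d/2})$ and $\|u\|_2=O(t^{2+d/2})$, whence $D=O(t^{d+3})$. The function $t^{-(d+3)/2}D$ is thus nonnegative, nonincreasing, and tends to 0 as $t\to0$. It vanishes, and (\ref{Ipos}) gives $u=0$. We conclude that \emph{a solution which agrees with a self-similar solution on the light-cone agrees with it inside the cone.} Uniqueness has to be checked only for $r>t$.

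Uniqueness in turn determines the late time behaviour. Suppose that $X_*$ is the only solution with its data, and that the data of a solution $X$ differ from them by an element of $H^1\times L^2$, of any size. As $\lambda\to0$, the data of $X_\lambda$ tend to those of $X_*$. By the compactness used above, every sequence $\lambda_j\to0$ has a subsequence along which $X_\lambda$ tends to a solution of (\ref{eq}), necessarily to $X_*$. Evaluating $X_\lambda$ at time 1 we find that
\be\label{attr}
t^{-2}X(t\vec x,t)\to X_*(\vec x,1)\quad\mbox{in }L^2_{loc}\quad\mbox{as }t\to\infty .
\ee

\section{Complex scalar field in 1+1 dimensions}

The field $X=X_1+iX_2$ is the displacement of a string from the $z$-axis, and $U=|X|$. The most general self-similar data contain four complex constants,
\be\label{data}
X(z,0)=A_\pm z^2,\qquad\p_tX(z,0)=B_\pm|z|\qquad\mbox{for }\pm z>0 .
\ee
Instead of the variable $t/z$ of \cite{4} we use hyperbolic coordinates:
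\[
\begin{array}{llll}
|z|=\tau\cosh s,&t=\tau\sinh s,&\epsilon=+1&\mbox{for }|z|>t,\\
t=\tau\cosh s,&z=\tau\sinh s,&\epsilon=-1&\mbox{for }|z|<t.
\end{array}
\]
In each of the three sectors the Ansatz $X=\tau^2Y(s)$ gives the autonomous equation
\be\label{ode}
Y''=4Y-\epsilon n,\qquad n=Y/|Y|\quad\mbox{for }Y\neq0 .
\ee
Since $Y'$ is locally Lipschitz, $Y''$ and $n$ vanish almost everywhere on the set $Y=0$. In the outer sectors $s\geq0$, $Y(0)=A_\pm$ and $Y'(0)=B_\pm$. In the inner one $s$ runs over the whole line.

Equation (\ref{ode}) describes a particle in a central field. For $Y=\rho e^{i\chi}$ the quantities
\[
L=\operatorname{Im}(\bar YY')=\rho^2\chi',\qquad E=\tfrac12|Y'|^2+\epsilon\rho-2\rho^2
\]
are conserved. Thus the inverse cube term met in \cite{4} is the ordinary centrifugal force, and non-circular orbits are given by the elliptic integrals
\be\label{quad}
s=\pm\int\frac{\rho\,d\rho}{\sqrt W},\qquad\chi=\pm\int\frac{L\,d\rho}{\rho\sqrt W},\qquad W=4\rho^4-2\epsilon\rho^3+2E\rho^2-L^2 .
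\ee
For $L=0$ the particle passes through a simple zero of $Y$ along a straight line, and between the zeros $\rho=\epsilon/4+\alpha e^{2s}+\beta e^{-2s}$.

The light-cone corresponds to $|s|\to\infty$. Integrating the identities
\[
\big[e^{\mp2s}(Y'\pm2Y)\big]'=-\epsilon e^{\mp2s}n
\]
we see that for every orbit there is a constant $C$ such that
\be\label{amp}
Y=Ce^{2s}+O(1),\qquad Y'=2Ce^{2s}+O(1)\qquad\mbox{as }s\to\infty,
\ee
and similarly $Y=\mbox{const}\cdot e^{-2s}+O(1)$ as $s\to-\infty$. It follows that $X$ is locally Lipschitz up to the cone, where it equals $4Ct^2$. Let $C_\pm$ be the amplitudes of the two outer orbits. According to Section 2, three orbits form a solution precisely when the inner one obeys
\be\label{match}
e^{\mp2s}Y(s)\to C_\pm\qquad\mbox{as }s\to\pm\infty .
\ee

We begin with an outer sector and omit the index $\pm$. The function
\be\label{H}
H=\tfrac12\big(|Y'|^2+|Y|^2\big)+U(Y)
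\ee
obeys $|H'|\leq5H$. Hence $Y$ has only simple zeros, unless $A=B=0$ and $Y\equiv0$.

The radial motion takes place in the potential $L^2/2\rho^2+\rho-2\rho^2$, whose critical points solve $\rho^3(1-4\rho)=L^2$. The left-hand side has the maximum $27/2^{14}$ at $\rho=3/16$. For $L^2>27/2^{14}$ all orbits escape to infinity. Otherwise, let $\rho_L\in[3/16,1/4]$ be the largest root. It marks the top of a barrier of height $E_L=\frac32\rho_L-4\rho_L^2$. Consequently, the orbit is bounded if and only if $L^2\leq27/2^{14}$ and
\be\label{trap}
\begin{array}{ll}
\mbox{either}&|A|\leq\rho_L,\quad E\leq E_L,\\
\mbox{or}&|A|>\rho_L,\quad E=E_L,\quad\operatorname{Re}(\bar AB)<0 .
\end{array}
\ee
Then $C=0$. On any other orbit $\rho$ is positive and increases to infinity from some $s_1$ on. Integrating $d\ln(Ye^{-2s})$ with the help of (\ref{quad}) we find that
\be\label{C}
C=Y(s_1)e^{-2s_1}\exp\int_{\rho(s_1)}^\infty\Big(\frac1\rho-\frac{2\rho-iL/\rho}{\sqrt W}\Big)d\rho\neq0 .
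\ee

Let us show that no other solution $X$, self-similar or not, has the same data as $X_*=\tau^2Y$. In a sector with $A=B=0$ this follows from conservation of energy. Otherwise, put again $u=X-X_*$, $f=n-n_*$. The identity $|X_*|f=u+(|X_*|-|X|)n$ gives
\be\label{fb}
|f|\leq2\min\{1,|u|/|X_*|\}.
\ee
By d'Alembert's formula, $u$ is the integral of $-f/2$ over the past triangle. The sides of this triangle are lines $\ln\tau\pm s=\mbox{const}$, and $dt\,dz=\tau\,d\tau\,ds$. Therefore $m(s)=\sup_\tau|u|/\tau^2$ obeys
\be\label{volt}
m(s)\leq\int_0^s\sinh2(s-s')\,\min\Big\{1,\frac{m(s')}{|Y(s')|}\Big\}\,ds' .
\ee
Suppose that $m=0$ for $s<s_2$, where $s_2\geq0$. Then $m\leq\sinh^2(s-s_2)$, so the supremum $M$ of $m/(s-s_2)$ over $s_2<s<s_2+\delta$ is finite. As the zeros of $Y$ are simple, $|Y|\geq c(s-s_2)$ there, with the same $c>0$ for all small $\delta$. Now (\ref{volt}) gives $M\leq M\sinh^2\delta/(c\delta)$, hence $M=0$ for small $\delta$. There is thus no largest $s_2$, and $u=0$ for $|z|\geq t$. By Section 2, $u=0$ everywhere.

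Every value $C\neq0$ is attained, for example by $Y=C/(4|C|)+2C\sinh2s$. Existence and uniqueness therefore imply that problem (\ref{match}) has exactly one solution for each pair $C_\pm$. To identify it, we go through all inner orbits. Put
\[
\kappa=8\sqrt{|C_+C_-|},\qquad e_\pm=\frac{C_\pm}{|C_\pm|},\qquad\gamma=\arg\frac{C_+}{C_-}\in(-\pi,\pi],\qquad s_0=\frac14\ln\Big|\frac{C_-}{C_+}\Big| .
\]

\noindent 1. Pinning of the string: $\kappa\leq1$.\\
If $Y$ has a double zero, then $E=L=0$ and all zeros are double. Each interval on which $Y\neq0$ is then a half-line, on which $\chi$ is constant and $\rho=\frac12\sinh^2(s-\mbox{const})$. This gives
\be\label{pin}
X=\left\{\begin{array}{cl}
e_-\dfrac{(z-v_-t)^2}{2(1-v_-^2)}&-t\leq z\leq v_-t,\\[2mm]
0&v_-t\leq z\leq v_+t,\\[1mm]
e_+\dfrac{(z-v_+t)^2}{2(1-v_+^2)}&v_+t\leq z\leq t,
\end{array}\right.\qquad v_\pm=\pm\frac{1-8|C_\pm|}{1+8|C_\pm|}.
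\ee
A parabola is absent if its amplitude vanishes. The condition $v_-\leq v_+$ is equivalent to $\kappa\leq1$. The two parabolas are boosts of the static solution, as in \cite{3}, but they may lie in different planes.

\medskip\noindent 2. Planar motion without pinning: $\kappa>1$, $\gamma=0$ or $\pi$.\\
If $L=0$ and there is no double zero, the particle stays on one line. Since $\rho''=4\rho+1>0$ away from the origin, it crosses the origin at most once. With $\sigma=s-s_0$,
\be\label{planar}
Y=\frac{e_+}{4}\times\left\{\begin{array}{ll}\kappa\cosh2\sigma-1&\mbox{if }\gamma=0,\\(\kappa-1)\sinh2\sigma+2\sign(\sigma)\sinh^2\sigma&\mbox{if }\gamma=\pi.\end{array}\right.
\ee

\noindent 3. Twisting around the axis: $\kappa>1$, $0<|\gamma|<\pi$.\\
If $L\neq0$, the radial potential is strictly decreasing. The particle comes from infinity, reaches the only positive root $\rho_0$ of $W$, and leaves symmetrically. Formula (\ref{C}), applied to both halves of the orbit, shows that the turning point is $Y(s_0)=\rho_0e_+e^{-i\gamma/2}$, and that
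\be\label{twist}
\kappa=8\rho_0\exp\int_{\rho_0}^\infty\Big(\frac1\rho-\frac{2\rho}{\sqrt W}\Big)d\rho,\qquad\gamma=2L\int_{\rho_0}^\infty\frac{d\rho}{\rho\sqrt W}.
\ee
No multiple of $2\pi$ is missing here: since $W>L^2(\rho^2/\rho_0^2-1)$ for $\rho>\rho_0$, the last expression has modulus less than $\pi$. The orbits with $L\neq0$ must supply exactly those pairs $C_\pm$ which were not obtained in cases 1 and 2. Hence Eqs.~(\ref{twist}) have exactly one solution $(E,L)$ for each $\kappa>1$, $0<|\gamma|<\pi$.

\medskip
The list is now complete. \emph{For arbitrary data (\ref{data}) there is exactly one weak solution. It is self-similar and has the attraction property (\ref{attr}). Outside the light-cone it is given by the orbits of (\ref{ode}) starting from $(A_\pm,B_\pm)$, whose amplitudes vanish in the case (\ref{trap}) and are equal to (\ref{C}) otherwise. Inside it is given by (\ref{pin}), (\ref{planar}), or (\ref{quad}) with (\ref{twist}). A growing segment of the string rests on the axis inside the cone if and only if $64|C_+C_-|<1$.} For real $A_\pm,B_\pm$ this solves the four-parameter problem posed in \cite{3}.

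The winding solutions of \cite{4} are the circular orbits $Y=e^{i(h_0\pm d_0s)}/(4+d_0^2)$. Their behaviour is not exceptional. On every bounded orbit with $L\neq0$ the rate $|\chi'|=|L|/\rho^2$ is bounded from below, so the string winds infinitely many times for an open set of data. The circular orbit lies in the interior of the set (\ref{trap}) exactly when its radius is less than $3/16$, that is for $d_0^2>4/3$. For $d_0^2\leq4/3$ an arbitrarily small radial velocity gives $C\neq0$, and the pinning front becomes slower than light.

\section{Real scalar field in 2+1 dimensions}

Now $\Phi(x,y,t)$ is the height of a membrane over the attracting plane, and $U=|\Phi|$. In the polar coordinates $r,\theta$ the self-similar data read
\be\label{data2}
\Phi=r^2A(\theta),\qquad\p_t\Phi=rB(\theta),
\ee
with arbitrary periodic $A\in H^1$, $B\in L^2$. Section 2 provides a self-similar solution. Outside the cone we write $\Phi=r^2P(w,\theta)$ with $w=t/r=\sin\psi$, and inside $\Phi=t^2Z(\vec\xi\,)$ with $\vec\xi=\vec x/t$. Then
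\be\label{hyp}
(\p_\psi-\p_\theta)(\p_\psi+\p_\theta)P+4\tan\psi\,\p_\psi P-4P=-n,
\ee
\be\label{ell}
-(\delta_{ij}-\xi_i\xi_j)\p_i\p_jZ-2\xi_i\p_iZ+2Z=-n .
\ee

Recall that a locally integrable directional derivative of a function vanishes almost everywhere on the zero set of that function. Applying this first to $P$, and then to $(\p_\psi+\p_\theta)P$, we see from (\ref{hyp}) that $n=0$ almost everywhere on the set $P=0$. Equation (\ref{ell}) is elliptic, so $Z\in W^{2,p}_{loc}$ for all $p<\infty$ \cite{11}, and the same conclusion follows. Thus \emph{the equation $\Box\Phi=-\sign\Phi$, with $\sign0=0$, has a self-similar solution for all data (\ref{data2}).}

Let us say that $P$ has simple zeros if it is continuous for $0\leq w<1$, and is of class $C^1$ with nonvanishing gradient near each zero in this region. Assume that $\Phi_*=r^2P$ is such a solution for $r>t$, and let $\Phi_*+u$ be any solution with the same data. Then $u=-G*f$, where $G=\Theta(t-r)/(2\pi\sqrt{t^2-r^2})$, and in particular $|u|\leq t^2$. Suppose that $u=0$ for $w<w_0$, where $0\leq w_0<1$, and let $M$ be the supremum of $|u|/r^2$ over $w\leq w_0+\delta$. In that region $f$ can differ from zero only where $w\geq w_0$ and $|P|\leq M$.

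Take a point $p$ with $w\leq w_0+\delta$. After rescaling we may assume that it has $r=1$. The part of its past cone where $w\geq w_0$ has height at most $\delta/(1-w_0)$. It therefore projects into a square of side $O(\delta)$ in the $(w,\theta)$ plane. As the zeros are simple, the part of this square where $|P|\leq M$ has area $O(\delta M)$, uniformly in $p$. At fixed $w,\theta$ the squared Minkowski distance from $p$ is a quadratic polynomial in $r$ with leading coefficient $-(1-w^2)$, so that
\[
\int G\,dr\leq\frac{1}{2\sqrt{1-w^2}} .
\]
The volume element is $r^2dr\,dw\,d\theta$, with $r$ close to 1. Hence $M\leq\mbox{const}\cdot\delta M$, and $M=0$ for small $\delta$. It follows that $u=0$ for $r>t$. With Section 2 we obtain that \emph{if $P$ has simple zeros, or none, the self-similar solution is the only weak solution with its data, and (\ref{attr}) holds.} Nothing is assumed about the zeros inside the cone.

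For example, let $A\in C^1$, $B\in C^0$, and let $\Phi_{f}$ be the free wave with data (\ref{data2}). By Poisson's formula $\Phi_f$, and also $\Phi=\Phi_f-G*n$, is continuous. The uniqueness statement applies whenever $\Phi_f-t^2/2>0$ for $r>t$. This is so in a whole neighbourhood of the static data $A=1/4$, $B=0$.

Next we determine when the membrane gets pinned. Keep $A\in C^1$, $B\in C^0$, write $\Phi=t^2h(\theta)$ on the light-cone, and assume that $h\geq0$. For $r<t$ define
\be\label{poisson}
\Phi_0=\frac{(t^2-r^2)^{5/2}}{3\pi}\int_0^{2\pi}\frac{h(\theta')\,d\theta'}{[t-r\cos(\theta-\theta')]^3}-\frac{t^2-r^2}{6}.
\ee
The first term is the Poisson integral of the hyperbolic plane. Its kernel is a free wave, because for a free wave $g$ homogeneous of degree $-3$ and $\tau^2=t^2-r^2$ one has $\Box(\tau^ag)=a(a-5)\tau^{a-2}g$. The kernel is positive, has the integral $(r^2+2t^2)/3$, and concentrates at $\theta'=\theta$ as $r\to t$. Hence $\Box\Phi_0=-1$, and $\Phi_0=\Phi$ on the cone.

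The operator in (\ref{ell}) obeys the maximum principle (\cite{11}, Theorem 9.1): a continuous $W^{2,p}_{loc}$ supersolution which is nonnegative on the boundary of an open subset of the disc $|\vec\xi\,|<1$ is nonnegative in that subset. Applied to the set $\Phi<0$, where $\Box\Phi=1$, it shows that $\Phi\geq0$ inside the cone. Since $\Box(\Phi-\Phi_0)=1-n\geq0$, also $\Phi\geq\Phi_0$. If $\Phi_0\geq0$, then $n=1$ on the set $\Phi>\Phi_0$, so this set is empty. If $\Phi_0$ is negative somewhere, then $\Phi\neq\Phi_0$, so $n\neq1$ on a set of positive measure, and there $\Phi=0$. Thus, \emph{for $h\geq0$, a part of the membrane of positive area is pinned inside the light-cone if and only if}
\be\label{crit}
\inf_{0\leq v<1,\ \theta}\ (1-v^2)^{3/2}\int_0^{2\pi}\frac{h(\theta')\,d\theta'}{[1-v\cos(\theta-\theta')]^3}<\frac\pi2 .
\ee
\emph{Otherwise the solution there is given by (\ref{poisson}).}

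The pinned region can be found exactly for a membrane released from an elliptic paraboloid. We adapt to Minkowski space the classical formula for the potential of a homogeneous ellipsoid, known also from the static obstacle problem \cite{12}. Expanding ellipses have a similar role in linear elastodynamics \cite{13}. Take $0<v_1,v_2<1$, $v_0=1$, and put
\[
Q=\frac{x^2}{v_1^2+\mu}+\frac{y^2}{v_2^2+\mu}-\frac{t^2}{1+\mu},\qquad R(\mu)=\prod_{j=0}^2\sqrt{v_j^2+\mu},
\]
\be\label{ellipse}
\Phi=\frac{v_1v_2}{4}\int_0^\infty\max\{Q,0\}\,\frac{d\mu}{R(\mu)} .
\ee
For $r>0$ the function $(1+\mu)Q$ strictly decreases with $\mu$, to the limit $r^2-t^2$. Therefore $\Phi$ is of class $C^1$, vanishes in the ellipse
\be\label{region}
\frac{x^2}{v_1^2}+\frac{y^2}{v_2^2}\leq t^2,
\ee
and is positive outside it. Between the ellipse and the light-cone the integral ends at the simple root $\mu_0(x,y,t)$ of $Q$. Direct differentiation gives
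\[
\Box Q=-4R'/R,\qquad(\p_tQ)^2-|\nabla Q|^2=4\,\p Q/\p\mu .
\]
Since $\p\mu_0=-\p Q/(\p Q/\p\mu)$, we get
\[
\Box\Phi=\frac{v_1v_2}{4}\Big[-4\int_0^{\mu_0}\frac{R'}{R^2}\,d\mu-\frac{4}{R(\mu_0)}\Big]=-\frac{v_1v_2}{R(0)}=-1 .
\]
For $r\geq t$ the same holds with $\mu_0=\infty$. Hence (\ref{ellipse}) is a solution. Outside the cone it is the polynomial
\be\label{N}
\Phi=\tfrac12(N_1x^2+N_2y^2-N_0t^2),\qquad N_j=\frac{v_1v_2}{2}\int_0^\infty\frac{d\mu}{(v_j^2+\mu)R},
\ee
where $N_0+N_1+N_2=1$.

It is classical that all positive triples $N_j$ with unit sum are obtained from some $v_1,v_2>0$ \cite{12}. Here is a short argument. Put $e^{q_j}=v_j^{-2}$ and $\Sigma=\sum_je^{q_j}\omega_j^2$. Writing $1/\Sigma=\int_0^\infty e^{-\mu\Sigma}d\mu$ and averaging over a Gaussian vector $\omega$, one finds that $N_j=\langle e^{q_j}\omega_j^2/\Sigma\rangle=\p\langle\ln\Sigma\rangle/\p q_j$. For prescribed $N_j$, the function $\langle\ln\Sigma\rangle-\sum N_jq_j$ is invariant under a common shift of the $q_j$, and it is bounded from below by $(\min N_j)(\max q_j-\min q_j)-\mbox{const}$. It therefore has a minimum with $q_0=0$, which gives $v_1,v_2$.

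By (\ref{N}), $v_j<1$ exactly when $N_j>N_0$. We have shown that \emph{if $0<1-N_1-N_2<\min\{N_1,N_2\}$, the only solution starting at rest from $\Phi=\frac12(N_1x^2+N_2y^2)$ is (\ref{ellipse}), and the membrane is pinned exactly over the expanding ellipse (\ref{region}).}

Finally, let $A,B$ be constants, not both zero. For later use we allow $d=2$ or $3$. Outside the cone put $r=\tau\cosh s$, $t=\tau\sinh s$, $\Phi=\tau^2Y(s)$. Then $Y(0)=A$, $Y'(0)=B$, and
\be\label{rad}
Y''+(d-1)\tanh s\;Y'=Y/Y_0-\sign Y,\qquad Y_0=\frac{1}{2d+2}.
\ee
The function (\ref{H}) again obeys $|H'|\leq\mbox{const}\cdot H$. Hence the zeros of $Y$ are simple and do not accumulate at a finite $s$, and $Y$ is obtained by $C^1$ matching of partial solutions. For $d=2$ these are \cite{4}
\be\label{partial}
\Phi=\pm\frac{r^2}{4}+\alpha(r^2+2t^2)+\beta\Big[(r^2+2t^2)\arccos\frac tr-3t\sqrt{r^2-t^2}\Big].
\ee
If the number of zeros is finite, the last piece gives $h=\pm\frac14+3\alpha$.

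Suppose that it is infinite. By (\ref{rad}), $|Y|$ has no local maximum above $Y_0$, so $Y$ is bounded. So is $Y'$, because the energy $\frac12Y'^2+|Y|-Y^2/2Y_0$ does not increase. Then $\Phi$ is locally Lipschitz and $h=0$. This case occurs, in particular, for all nonzero data in the rhombus
\be\label{rhomb}
|B|<\sqrt{2d+2}\,(Y_0-|A|).
\ee
Indeed, the energy then keeps $|Y|$ below a constant smaller than $Y_0$. If, say, $Y>0$ for all large $s$, then $(\cosh^{d-1}\!s\;Y')'\leq-c\cosh^{d-1}\!s$ with $c>0$. This gives $\limsup Y'<0$, a contradiction.

It remains to fill the interior of the cone for $d=2$. By the symmetry $\Phi\to-\Phi$ we may take $h\geq0$. For $h=0$ we put $\Phi=0$. For $0<h<1/4$ we take (\ref{ellipse}) with $v_1=v_2=v$, where $v$ is fixed by
\be\label{v}
h=\frac{1-3N_0}{4},\qquad N_0=\frac{v^2}{b^3}(\operatorname{artanh}b-b),\qquad b=\sqrt{1-v^2}.
\ee
The membrane is then pinned in the disc $r\leq vt$. For $h\geq1/4$ we take
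\[
\Phi=\tfrac14r^2+\tfrac13\big(h-\tfrac14\big)(r^2+2t^2).
\]
The pieces match on the cone, and the uniqueness statement applies. \emph{Together with $\Phi=0$, these are all the axially symmetric self-similar solutions.} The freezing solutions of \cite{4} have $h=1/4$, so they lie exactly at the threshold of pinning.

\section{$\Theta$-Gordon model in 1+1 dimensions}

For $U=\varphi\,\Theta(\varphi)$ a list of self-similar solutions analogous to that of \cite{3} is reported in \cite{4}. What we add is uniqueness and attraction, for all real data (\ref{data}).

Equation (\ref{ode}) holds with $n=\Theta(Y)$. The function (\ref{H}) still obeys $|H'|\leq5H$ in the outer sectors. Inequality (\ref{fb}) remains true, because $f\neq0$ requires $|u|\geq|\varphi_*|$. The proof given in Section 3 therefore applies unchanged: \emph{for all self-similar data there is exactly one weak solution, it is self-similar, and (\ref{attr}) holds.}

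This solution is elementary. Outside the cone $Y=\alpha e^{2s}+\beta e^{-2s}+\Theta(Y)/4$ between the zeros. There are at most two of them, since after a downward crossing $Y$ stays negative, and $C$ is the last coefficient $\alpha$. Inside the cone $\varphi=C_+(t+z)^2+C_-(t-z)^2$ if $C_\pm\leq0$, while $\varphi$ has the form (\ref{pin}) if $C_\pm\geq0$. If $C_-<0<C_+$, then
\[
Y=\frac q2\sinh2\sigma+\frac12\Theta(\sigma)\sinh^2\sigma,\qquad\sigma=s-\frac12\ln\frac{4|C_-|}{q},
\]
where $q>0$ solves $q(2q+1)=32|C_+C_-|$. The remaining case follows by the reflection $z\to-z$.

\section{Remarks}

\noindent 1. In 3+1 dimensions, Arod\'z, Karkowski and \'Swierczy\'nski \cite{5} constructed the spherically symmetric solutions whose last partial solution does not vanish on the light-cone (their types I and II), and found the limiting curves in the plane of initial data on which it does vanish. For the region enclosed by these curves they conjectured, on numerical evidence, that the field is zero for $r\leq t$ and has infinitely many simple zeros accumulating at $r=t$ (type III). Our analysis of Eq.~(\ref{rad}) with $d=3$ proves this. An orbit with finitely many zeros has a last partial solution, so it belongs to type I, type II or a limiting curve. All other nonzero data, among them the rhombus (\ref{rhomb}), give infinitely many simple zeros and bounded $Y,Y'$. By Section 2, $\tau^2Y$ continued by zero into the cone is a weak solution.

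\medskip
\noindent 2. The verification of formula (\ref{ellipse}) does not depend on the dimension. With $d$ velocities $v_j$ in $Q$ and $R$, and the prefactor $R(0)/4$, it gives a solution in $d+1$ dimensions which vanishes exactly in an expanding ellipsoid. For $d=3$ and equal velocities it is one of the solutions of type II in \cite{5}.

\medskip
\noindent 3. The results for the membrane are less complete than those for the strings in two respects. First, we have not proved uniqueness for angle-dependent data which produce non-simple zeros outside the light-cone, although by Section 2 any two self-similar solutions with the same data would have to differ already there. Second, for a general profile $h$ we have no closed formula inside the cone when (\ref{crit}) holds or $h$ changes sign. We know only that the solution there is determined by $h$.

\end{document}
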